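# INFINITE EXCHANGEABILITY BEYOND QUADRATIC HAMILTONIANS AND THE EXACT THRESHOLD FOR THREE-BODY INTERACTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liggett, Steif and Tóth showed that mean field models with a convex quadratic Hamiltonian extend to infinite exchangeable processes. We determine how far this goes beyond quadratics. For lattice-valued spins, a nondegenerate analytic Hamiltonian gives extendible models of every size at low temperature if and only if its Hessian is positive definite. Analyticity in the interior is itself forced. For spins generating a dense group, convex quadratics are the only polynomials that work. For the Curie–Weiss Ising model with a 3-body term we find the exact phase boundary, which answers a question of those authors in the negative. Finally, their threshold for finite extensions of the antiferromagnet, proved for a fixed number of spins, holds for linearly many spins.

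## 1. Introduction

An exchangeable law on $S^n$ is *$l$-extendible* if it is a marginal of an exchangeable law on $S^l$. It is *infinitely extendible* (IE) if it is a marginal of an infinite exchangeable process. By de Finetti's theorem, the IE laws are the mixtures of i.i.d. laws. See [7] for a survey.

Let $\nu$ be a probability measure on $\mathbb R^d$ with compact support $S$, and assume that the convex hull $K$ of $S$ has nonempty interior. For continuous $F:K\to\mathbb R$, let $\mu_{F,n}$ be the probability measure whose density with respect to $\nu^{\otimes n}$ is proportional to
$$\exp\Big\{nF\Big(\frac{\sigma_1+\dots+\sigma_n}{n}\Big)\Big\}.$$
Our starting point is Theorem 1.2 of Liggett, Steif and Tóth [6], which we state for bounded spins. The Ising case appears in Papangelou [10].

**Theorem 1.1** ([6]). *If $F$ is a convex polynomial of degree at most 2, then $\mu_{F,n}$ is IE for every $n$.*

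The proof is a Gaussian linearization and is tied to quadratics. For more general $F$, approximate representations as mixtures of product measures were obtained by Eldan and Gross [4] and by Jalowy, Kabluchko and Löwe [5]. We ask for exact ones.

The answer depends on the additive group $\Gamma$ generated by $S-S$. It is discrete for the Ising and Potts models and for the clock model with $q=3,4,6$ states. It is dense for the other clock models with $q\ge5$, and for spins uniform on a sphere in $\mathbb R^d$, $d\ge2$. Call $F$ *nondegenerate* if its derivative in no nonzero direction is constant.

**Theorem 1.2.** (a) *Suppose that $\Gamma$ is discrete, and that $F$ is nondegenerate and real analytic in a neighborhood of $K$. The following are equivalent.*

1. *The Hessian $D^2F$ is positive definite at every point of $K$.*
2. *There is $\beta_0$ such that $\mu_{\beta F,n}$ is IE for all $\beta\ge\beta_0$ and all $n$.*
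3. *For some $\beta>0$, $\mu_{\beta F,n}$ is IE for infinitely many $n$.*

(b) *Suppose that $\Gamma$ is dense and $F$ is a polynomial. Then $\mu_{F,n}$ is IE for infinitely many $n$ if and only if $F$ is convex and has degree at most 2.*

For $d=1$ every $\Gamma$ is discrete or dense. For $d\ge2$ we do not treat the intermediate groups. In the discrete case an affine change of variables gives $S\subset\mathbb Z^d$, and the positive direction has a quantitative form. Write $K_r=\{z\in\mathbb C^d:\operatorname{dist}(z,K)<r\}$.

**Theorem 1.3.** *Given $S\subset\mathbb Z^d$, $\kappa\ge1$ and $r_0>0$, there is $C_0$ with the following property. Suppose that $r\ge r_0$, that $F$ extends holomorphically to $K_r$, and that*
$$D^2F\ge\lambda I\ \text{ on }K,\qquad \|D^2F\|\le\kappa\lambda\ \text{ on }K_r,\qquad \lambda r\ge C_0 .$$
*Then $\mu_{F,n}$ is IE for every $n$.*

*Remark.* Taking $r$ large shows that, for lattice spins, Theorem 1.1 is stable uniformly in $n$. If $Q$ is a strictly convex quadratic and $P$ is any polynomial, then for all small $\varepsilon$, $\mu_{Q+\varepsilon P,n}$ is IE for every $n$.

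No amount of smoothness short of analyticity is enough.

**Theorem 1.4.** *Let $S$ be finite and $F$ continuous. If $\mu_{F,n}$ is IE for all large $n$, then $F$ is real analytic in the interior of $K$.*

We can locate the transition exactly in the first nonquadratic case. Give $\sigma\in\{\pm1\}^n$ probability proportional to $e^{H(\sigma)}$, where
$$H(\sigma)=h\sum_i\sigma_i+\frac{J_2}{2n}\Big(\sum_i\sigma_i\Big)^2+\frac{J_3}{6n^2}\Big(\sum_i\sigma_i\Big)^3. \tag{1.1}$$
The thermodynamics of this model is studied in [2, 3]. Proposition 1.9 of [6] shows that IE fails for large $n$ when $|J_3|>J_2$. Question 1.8 of [6] asks whether it fails for large $n$ whenever $J_3\ne0$. For $b>0$ put
$$A_\pm(b)=\frac2\pi\int_0^{\pi/2}\big|\log(\cos^2\theta+e^{\pm b}\sin^2\theta)\big|^{1/2}\,d\theta .$$
By Lemma 4.1, $A_+-A_-$ increases from $0$ to $\infty$. We may therefore define $J_*$ on $(0,\infty)$ by
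$$J_*\Big(\tfrac14(A_+-A_-)^2\Big)=\tfrac14\big(A_+^2-A_-^2\big).$$

**Theorem 1.5.** *Let $J_3\neq0$ and $h\in\mathbb R$.*

(a) *If $J_2\ge J_*(|J_3|)$, then the model (1.1) is IE for every $n\ge1$.*

(b) *If $J_2<J_*(|J_3|)$, then it is IE for only finitely many $n$.*

*Remarks.* (i) Part (a) answers the question in the negative, and it includes the critical curve.

(ii) Lemma 4.1 gives $J_*(t)\sim(48t^2/\pi^2)^{1/3}$ as $t\to0$, and shows that $(J_*(t)-t)/\sqrt t$ has a finite positive limit as $t\to\infty$.

Our last result concerns the antiferromagnet. Theorem 1.15 of [6] proves the following threshold for fixed $n$ and $l\to\infty$.

**Theorem 1.6.** *Let $a,c>0$ and $\rho=a/(1+a)$, with $2c\rho(1-\rho)\ne1$. There is $\varepsilon>0$ such that the following holds whenever $2\le n\le\varepsilon l$. The law on $\{0,1\}^n$ in which a configuration with $k$ ones has weight $a^k(1+c/l)^{k(n-k)}$ is $l$-extendible if and only if $2c\rho(1-\rho)<1$.*

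We do not determine the best $\varepsilon$.

Section 2 proves Theorem 1.3. Section 3 proves Theorems 1.4 and 1.2. Sections 4 and 5 prove Theorems 1.5 and 1.6. Throughout we use the link between IE and Laplace transforms from Proposition 1.6 of [6]. In Sections 2–4, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Analytic Hamiltonians on lattices are IE

We first represent $e^{nF}$ as the Laplace transform of a positive function, up to an exponentially small error. We then remove the error at the lattice points. The first step is a form of Fourier inversion along complex contours, as used in analytic microlocal analysis [12].

**Lemma 2.1.** *Let $K\subset\mathbb R^d$ be compact and convex. Let $G$ be holomorphic on $K_1$ and real at real points, with $D^2G\ge I$ on $K$ and $\|D^2G\|\le\kappa$ on $K_1$. There are $\gamma,\delta,c,C>0$, depending only on $d$ and $\kappa$, with the following property. For $N\ge C$ put*
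$$w(x,\eta)=\Big(\frac N{2\pi}\Big)^d\int_{[-\gamma,\gamma]^d}e^{N[G(x+iy)-(x+iy)\cdot\eta]}\,dy .$$
*Then there is a bounded, compactly supported function $w(\eta)\ge0$ such that, for $x\in K$ and $\eta\in B_x:=\nabla G(x)+[-\delta,\delta]^d$,*
$$w(\eta)\ge c\,e^{N[G(x)-x\cdot\eta-C|\eta-\nabla G(x)|^2]}, \tag{2.1}$$
$$|w(\eta)-w(x,\eta)|\le Ce^{N[G(x)-x\cdot\eta-c]}, \tag{2.2}$$
$$\int e^{Nx\cdot\eta'}w(\eta')\,d\eta'=e^{NG(x)}\big(1+O(e^{-cN})\big). \tag{2.3}$$

*Proof.* Cauchy's estimates bound $D^3G$ on $K_{1/2}$. Choose $\gamma<1/(6\sqrt d)$ so small that $\|D^2G(x+\zeta)-D^2G(x)\|\le1/2$ for $x\in K$ and $|\zeta|\le3\sqrt d\,\gamma$. Let $U$ be the real $\gamma$-neighborhood of $K$. On $U$ we have $I/2\le D^2G\le\kappa I$, and
$$\operatorname{Re}G(x+iy)\le G(x)-|y|^2/4,\qquad x\in U,\ y\in[-\gamma,\gamma]^d. \tag{2.4}$$
For $\eta\in\nabla G(U)$ define $x_\eta\in U$ by $\nabla G(x_\eta)=\eta$, and set $w(\eta)=w(x_\eta,\eta)$. Set $w=0$ elsewhere. Take $\delta=\gamma/(5\sqrt d)$. For $\eta\in B_x$, the minimum of $G(x')-x'\cdot\eta$ over $|x'-x|\le\gamma$ is interior, so $B_x\subset\nabla G(U)$.

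The symmetry $y\mapsto-y$ shows that $w$ is real. Substituting $y=u/\sqrt N$ and using (2.4) and the bound on $D^3G$, we get, uniformly in $\eta\in\nabla G(U)$,
$$w(\eta)=\Big(\frac N{2\pi}\Big)^{d/2}\frac{e^{N[G(x_\eta)-x_\eta\cdot\eta]}}{\sqrt{\det D^2G(x_\eta)}}\,(1+o(1)).$$
The difference $[G(x)-x\cdot\eta]-[G(x_\eta)-x_\eta\cdot\eta]$ lies between two positive multiples of $|\eta-\nabla G(x)|^2$. This proves $w\ge0$ and (2.1). It also shows that the complement of $B_x$ contributes only to the error term in (2.3).

On the integrand of $w(x',\eta)$, $\partial/\partial x'_j$ acts as $-i\,\partial/\partial y_j$. So $\nabla_{x'}w(x',\eta)$ consists of boundary terms, and (2.4) bounds it by $CN^de^{N[G(x')-x'\cdot\eta-\gamma^2/4]}$. The function $G(x')-x'\cdot\eta$ decreases along the segment from $x$ to $x_\eta$. Integrating along this segment gives (2.2).

For (2.3) it remains to estimate
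$$e^{-NG(x)}\int_{B_x}e^{Nx\cdot\eta}w(x,\eta)\,d\eta=\int_{[-\gamma,\gamma]^d}e^{N\phi(y)}\prod_j\frac{\sin N\delta y_j}{\pi y_j}\,dy, \tag{2.5}$$
where $\phi(y)=G(x+iy)-G(x)-iy\cdot\nabla G(x)$. Let $\mathcal C_\pm$ be the polygonal path through $-\gamma$, $-\gamma\pm i\delta/\kappa$, $\gamma\pm i\delta/\kappa$, $\gamma$. For holomorphic $f$ of one variable, the residue theorem gives
$$\int_{-\gamma}^{\gamma}f(y)\frac{\sin N\delta y}{\pi y}\,dy=f(0)+\sum_\pm\pm\int_{\mathcal C_\pm}f(y)\frac{e^{\pm iN\delta y}}{2\pi iy}\,dy.$$
Apply this in each variable of (2.5). One term is $e^{N\phi(0)}=1$. In every other term, each $y_j=u_j+iv_j$ is either $0$ or on $\mathcal C_\pm$, and at least one is on $\mathcal C_\pm$. By (2.4),
$$\operatorname{Re}\phi(y)-\delta\sum_j|v_j|\le-\frac{|u|^2}4+\frac{\kappa|v|^2}2-\delta\sum_j|v_j|\le-\min\Big\{\frac{\gamma^2}4,\frac{\delta^2}{2\kappa}\Big\}.$$
These terms are therefore $O(e^{-cN})$. ∎

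**Lemma 2.2.** *Fix a cube $Q\subset\mathbb R^d$. If a polynomial $p$ has degree at most $m$ in each variable, the absolute values of its coefficients sum to at most $C^{m+1}\int_Q|p|$.*

*Proof.* Expand $p$ in products of Legendre polynomials adapted to $Q$. These are bounded by 1 on $Q$, and their squared $L^2$ norms are at least $c(2m+1)^{-d}$. By the three-term recurrence, their coefficient sums are at most $C^{m+1}$. ∎

**Proof of Theorem 1.3.** Let $\Lambda=nK\cap\mathbb Z^d$. For $k\in\Lambda$ put $u_k=e^{nF(k/n)}$ and $\xi_k=\nabla F(k/n)$. Apply Lemma 2.1 on $K/r$, with $G(z)=F(rz)/(\lambda r^2)$ and $N=n\lambda r^2$. Put $W(\xi)=(\lambda r)^{-d}w(\xi/\lambda r)$. Taking $x=k/(nr)$ in (2.3) gives
$$\int e^{k\cdot\xi}W(\xi)\,d\xi=u_k(1-\epsilon_k),\qquad|\epsilon_k|\le e^{-c_1N},$$
with $c_1=c_1(d,\kappa)>0$, once $C_0$ is large. For $\xi\in\xi_k+[0,1]^d$, (2.1) gives
$$W(\xi)\ge c(\lambda r)^{-d}e^{-Cn-CN/(\lambda r)^2}u_ke^{-k\cdot\xi_k}\ge e^{-c_1N/2}u_ke^{-k\cdot\xi_k}.$$
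The last step holds for large $C_0$, because $N\ge n\lambda r\,r_0\ge nC_0r_0$.

By Lemma 2.2 in the variables $e^{\xi_1},\dots,e^{\xi_d}$, each coefficient of $\sum_{j\in\Lambda}c_je^{j\cdot\xi}$ is at most $C^n$ times the $L^1([0,1]^d)$ norm of the sum. By the Hahn–Banach theorem, there are functions $\psi_k$ supported in $[0,1]^d$ with $|\psi_k|\le C^n$ and $\int e^{j\cdot\xi}\psi_k\,d\xi=\delta_{jk}$ for $j,k\in\Lambda$. Put
$$\widetilde W(\xi)=W(\xi)+\sum_{k\in\Lambda}\epsilon_ku_ke^{-k\cdot\xi_k}\psi_k(\xi-\xi_k).$$
Then $\int e^{k\cdot\xi}\widetilde W\,d\xi=u_k$ for all $k\in\Lambda$. The sum is at most $|\Lambda|C^ne^{-c_1N/2}W(\xi)$ in absolute value, so $\widetilde W\ge0$ when $C_0$ is large.

Let $M(\xi)=\int e^{\xi\cdot\sigma}d\nu(\sigma)$. Then $\mu_{F,n}$ is the mixture of the $n$-fold products of $e^{\xi\cdot\sigma}\nu(d\sigma)/M(\xi)$, with mixing density proportional to $M(\xi)^n\widetilde W(\xi)$. ∎

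## 3. Necessary conditions

### 3.1. Finite spin spaces

Let $S$ be finite. The mean spin is an affine function of the empirical frequencies, and this function maps a simplex onto $K$. Composing $F$ with it, we may assume in this subsection that $S=\{0,e_1,\dots,e_d\}$. Convexity, analyticity in the interior, and constancy of a directional derivative all pass back to the original $F$.

Suppose that $\mu_{F,n}$ is IE. Configurations containing every spin value are charged only by product measures of full support. So there is a positive measure $\pi_n$ on $\mathbb R^d$ such that
$$L_n(z):=\int e^{nz\cdot\xi}\,d\pi_n(\xi)\quad\text{equals}\quad e^{nF(z)}\quad\text{for }z\in n^{-1}\mathbb Z^d\cap\operatorname{int}K.$$
The function $L_n$ is holomorphic where $\operatorname{Re}z\in K$ has distance more than $C/n$ from $\partial K$. It satisfies $|L_n(z)|\le L_n(\operatorname{Re}z)$, and $\log L_n$ is convex at real points.

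Hence, along any infinite set of such $n$, $n^{-1}\log L_n\to F$ locally uniformly in $\operatorname{int}K$. In particular $F$ is convex. Subtracting an affine function from $F$ preserves all these properties.

Write $D(x,t)$ for the closed polydisc with center $x\in\mathbb R^d$ and radius $t$.

**Lemma 3.1.** *There is $R=R(d)$ such that the following holds for $nt\ge1$. If $H$ is holomorphic near $D(x,Rt)$, is bounded there by $M$, and vanishes at the points of $n^{-1}\mathbb Z^d$ in it, then $|H|\le Me^{-nt}$ on $D(x,t)$.*

*Proof.* Let $P_j$ be Lagrange interpolation in the $j$th variable at $p=\lceil nt\rceil$ consecutive grid points of $[x_j-t,x_j+t]$. In the supremum norm on $D(x,t)$,
$$\|P_j\|\le(4nt)^{p-1}/(p-1)!\le e^{4nt}.$$
For $R\ge3$, Hermite's remainder formula gives $\|(I-P_j)H\|\le2M(2/(R-1))^p$. Since $P_1\cdots P_dH=0$, we have $H=\sum_jP_1\cdots P_{j-1}(I-P_j)H$. Now take $R$ large. ∎

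**Proof of Theorem 1.4.** Fix $x_0\in\operatorname{int}K$. We first show that $F$ is differentiable at $x_0$.

Let $\alpha_\pm$ be its one-sided derivatives in the direction $e_i$. By Dirichlet's theorem, there are $k_n\in\mathbb Z^d$ with $k_n-nx_0\to0$ along a subsequence. As $F$ is locally Lipschitz, $e^{-nF(x_0)}L_n((k_n+je_i)/n)$ tends to $v_j$, where $v_j=e^{j\alpha_+}$ for $j\ge0$ and $v_j=e^{j\alpha_-}$ for $j\le0$.

The matrix $(v_{j+j'})_{j,j'=-1}^1$ is therefore positive semidefinite. Its quadratic form vanishes at $(0,e^{\alpha_+},-1)$, so this vector lies in its kernel. The first row then gives $\alpha_+=\alpha_-$. A convex function with all its partial derivatives is differentiable.

Subtract the tangent plane at $x_0$. Choose $t>0$ so small that the real part of $D(x_0,Rt)$ lies in $\operatorname{int}K$, with $F\le t/20$ there. For large $n$, $|L_n|\le e^{nt/10}$ on this polydisc. The key point is that $L_{2n}-L_n^2$ vanishes on $n^{-1}\mathbb Z^d$. Lemma 3.1 gives
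$$|L_{2n}-L_n^2|\le2e^{-4nt/5}\quad\text{on }D(x_0,t).$$

Fix a large $n_0$. On some smaller polydisc $D'$ about $x_0$, the function $f_{n_0}=n_0^{-1}\log L_{n_0}$ is holomorphic with $|f_{n_0}|<t/10$. Suppose that $n\ge n_0$ and $|f_n|<t/5$ on $D'$. Then $|L_{2n}/L_n^2-1|\le2e^{-2nt/5}$. So
$$f_{2n}=f_n+(2n)^{-1}\log(L_{2n}/L_n^2)$$
is holomorphic on $D'$, and $|f_{2n}-f_n|\le e^{-2nt/5}$.

For large $n_0$, these increments sum to less than $t/10$ over $n=2^jn_0$. The induction therefore continues, and $f_{2^jn_0}$ converges uniformly on $D'$. The limit is holomorphic and equals $F$ at real points. ∎

**Proof of Theorem 1.2(a).** Theorem 1.3 gives (1)⇒(2), because multiplying $F$ by $\beta$ multiplies $\lambda$ by $\beta$ and leaves $r$ and $\kappa$ unchanged. The implication (2)⇒(3) is trivial.

Assume (3), absorb $\beta$ into $F$, and pass to the simplex as above. We know that $F$ is convex. Let $q(x)=D^2F(x)(v,v)$, and suppose that $q(x_0)=0$ for some $x_0\in K$. It suffices to prove $q\equiv0$, since then $D^2F\,v\equiv0$ and $\partial_vF$ is constant.

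Suppose not. Choose $e$ with $x_0+e\in\operatorname{int}K$ and $q(x_0+e)>0$. By analyticity, $q(x_0+se)\sim cs^p$ as $s\downarrow0$, for some $p\ge1$. Subtract the tangent plane at $x_0$, so that $|F(z)|\le C|z-x_0|^2$ near $x_0$.

Fix a large $M$, put $s_0=n^{-3/4}$ and $s_1=n^{-1/2}$, and let $s\in[s_0,Ms_1]$. On $D(x_0+se,cs)$, the functions $L_n$ and $e^{\pm nF}$ are bounded by a constant depending on $M$. By Lemma 3.1 and Cauchy's estimates, $L_n-e^{nF}$ and its first two derivatives are $O(e^{-cn^{1/4}})$ at $x_0+se$.

Consequently the measure $\pi^s=e^{n(x_0+se)\cdot\xi}\pi_n(d\xi)$ has mass bounded above and below. Under its normalization, $Y=v\cdot\xi$ has bounded mean and has variance
$$q(x_0+se)/n+O(e^{-cn^{1/4}}).$$
Let $y_0$ be the mean at $s=s_0$, and let $\varphi(s)=\int(Y-y_0)^2d\pi^s$. Then
$$\varphi(s_0)\le Cn^{-1-3p/4},\qquad\varphi(s_1)\ge cn^{-1-p/2},\qquad\varphi(Ms_1)\le C.$$
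But $\varphi$ is log-convex, so $\varphi(s_1)\le Cn^{-(1+3p/4)(1-1/M)}$. This is a contradiction when $M$ is large. ∎

### 3.2. Dense groups

We reduce the problem to the ridge inequality behind Marcinkiewicz's theorem [8].

**Proof of Theorem 1.2(b).** One direction is Theorem 1.1. For the other, let $n$ run through the sizes for which $\mu_{F,n}$ is IE. Let $m=\lfloor n/2\rfloor$, and let $S_m$ be the set of sums of $m$ elements of $S$. Fix $s_*\in S$ if $n$ is odd, and put $s_*=0$ if $n$ is even.

For a mixture of i.i.d. laws,
$$\mathsf E\big[\phi(\sigma_1,\dots,\sigma_m)\,\phi(\sigma_{m+1},\dots,\sigma_{2m})\,\psi\big]\ge0$$
whenever $\phi$ is real and $\psi\ge0$ depends only on the remaining spin, if there is one. Take for $\phi$ combinations of normalized indicators of small neighborhoods, and localize $\psi$ at $s_*$. It follows that the kernel $e^{nF(x+y)}$ is positive semidefinite on $X_n=(S_m+s_*/2)/n$.

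*Step 1: $X_n$ is a fine net.* Let $\Sigma$ be a nondegenerate simplex with vertices in $S$. Every point of $j\Sigma$ lies within a fixed distance $C$ of $S_j$. Also, any finite subset of $\Gamma$ has a translate in some $S_{m_0}$. Indeed, write its elements as $a_i-b_i$ with $a_i,b_i$ in a common $S_j$, and add $\sum_ib_i$.

Apply this to an $\epsilon$-net of the ball of radius $C$. We obtain a fixed ball $B\subset\operatorname{int}(\Sigma/2)$ such that, for every $\epsilon>0$ and all large $n$, each point of $B$ is within $\epsilon/n$ of $X_n$. After an affine change of variables, $B$ is the unit ball. Replace $X_n$ by a finite subset of $B$ with this property on $\{|x|\le7/8\}$.

*Step 2: sampling.* Let $p$ be a real polynomial of degree at most $D$. Put $q=(1-|x|^2)^{3D}p$. Chebyshev's inequality gives $\max_B|p|\le4^D\max_{B/2}|p|$. Since $4(7/16)^3<(3/4)^3$, the maximum of $|q|$ on $B$ is attained in $\{|x|\le3/4\}$.

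Bernstein's inequality gives $|\nabla q|\le CD\max_B|q|$ on $\{|x|\le7/8\}$. If $\epsilon D/n$ is small, it follows that
$$\max_{B/2}|p|\le2(4/3)^{3D}\max_{X_n}|p|.$$
By Lemma 2.2 and duality, each $z\in\mathbb C^d$ has a complex measure $\lambda_z$ on $X_n$ with $\int p\,d\lambda_z=p(z)$ for all such $p$. Its total variation is at most $A^D$, where $A$ depends only on $d$ and $|z|$.

*Step 3: the ridge inequality.* On a fixed bounded set, $e^{nF(x+y)}$ differs from its Taylor polynomial of degree $D$ by at most $R^{-D}e^{C_Rn}$, for any $R>1$. Take $R=eA^2$ and $D=\lceil Tn\rceil$, with $T$ large, and then take $\epsilon$ small. For $z'\in\{z,\bar z\}$, and likewise with $z$ and $\bar z$ interchanged,
$$\iint e^{nF(x+y)}\,d\lambda_z(x)\,d\overline{\lambda_{z'}}(y)=e^{nF(z+\bar z')}+O(e^{-(T-C_R)n}).$$
Apply the Cauchy–Schwarz inequality to this positive semidefinite form, and let $n\to\infty$. As $T$ is arbitrary, $\operatorname{Re}F(2z)\le F(2\operatorname{Re}z)$. That is,
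$$\operatorname{Re}F(x+iy)\le F(x)\quad\text{for all }x,y\in\mathbb R^d.$$

Small $y$ shows that $F$ is convex. Suppose its top homogeneous part $F_k$ has degree $k\ge3$, and choose $v$ with $F_k(v)\ne0$. Scaling to infinity gives $F_k(v)(\cos k\theta-\cos^k\theta)\le0$ for all $\theta$. But the bracket is positive at $\theta=2\pi/k$ and negative at $\theta=\pi/k$. ∎

## 4. The Curie–Weiss Ising model with a 3-body term

Here $e^H$ is the Laplace transform of an Airy function, which is positive on a half-line and oscillates on its complement. The threshold is reached when the support of a certain equilibrium measure reaches the end of that half-line. The construction follows weighted potential theory [11], but we verify directly everything we need.

### 4.1. A potential

Let $I=[1,e^b]$ and $u(s)=\sqrt{\log s}$. Let $\omega$ be the arcsine law on $I$. For real $T\notin I$, the harmonic measure of $I$ seen from $T$ in the Riemann sphere is
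$$\omega_T(ds)=\frac{\sqrt{|(T-1)(T-e^b)|}}{|T-s|}\,\omega(ds).$$

**Lemma 4.1.** *We have $A_+=\int u\,d\omega$, $A_-=\int u\,d\omega_0$ and $A_-'=e^{-b/2}A_+'>0$. The difference $A_+-A_-$ increases from $0$ to $\infty$ and is at most $b^{3/2}/2$.*

*Proof.* The first two formulas come from the substitutions $s^{\pm1}=\cos^2\theta+e^{\pm b}\sin^2\theta$. At fixed $\theta$, $\partial_b\log s$ equals $e^b(s-1)/((e^b-1)s)$ in the first case and $(s-1)/(e^b-1)$ in the second. Since $d\omega_0=e^{b/2}s^{-1}d\omega$, the formula for $A_-'$ follows. Hence
$$A_+(b)-A_-(b)=\int_0^b(1-e^{-t/2})A_+'(t)\,dt\le\tfrac b2A_+(b)\le\tfrac12b^{3/2}.$$
Finally, $A_+\to\infty$ while $A_-$ stays bounded. ∎

For the asymptotics in Section 1, note that $A_+\sim\frac2\pi\sqrt b$ as $b\to0$. The integral formula above then gives $A_+-A_-\sim b^{3/2}/(3\pi)$.

**Lemma 4.2.** *There are a positive measure $\lambda$ on $I$, with bounded density and mass $A_+-A_-$, and a constant $\ell$, such that*
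$$\Phi(z)=A_-\log|z|+\int\log|z-s|\,d\lambda(s)+\ell$$
*equals $\frac23(\log s)^{3/2}$ on $I$ and satisfies $T\Phi'(T)=\int u\,d\omega_T$ for $T\in(0,\infty)\setminus I$.*

*Proof.* Let
$$f(z)=\sqrt{(z-1)(z-e^b)}\int\frac{u(s)}{z-s}\,d\omega(s),$$
where the root is asymptotic to $z$ at infinity. Then $f(T)=\int u\,d\omega_T$ for real $T\notin I$, and $f(0)=A_-$, $f(\infty)=A_+$.

Under the Joukowski map, $f$ is the Schwarz integral of a Lipschitz function. It is therefore continuous up to each side of $I$. Replacing $u$ by $1$ would give $f\equiv1$, so the boundary values at $t\pm i0$ are $u(t)\mp im(t)$, where
$$m(t)=\sqrt{(t-1)(e^b-t)}\int\frac{u(t)-u(s)}{t-s}\,d\omega(s)\ge0.$$
Put $d\lambda=m(s)\,ds/(\pi s)$. Cauchy's formula gives
$$\frac{f(z)}z=\frac{A_-}z+\int\frac{d\lambda(s)}{z-s}.$$
Letting $z\to\infty$ gives the mass of $\lambda$. Now $\Phi$ is the real part of a primitive of $f(z)/z$, so its derivative along $I$ is $u(t)/t$. Choose $\ell$ so that $\Phi(1)=0$. ∎

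For $T\notin I$ we have $0<f(T)<\sqrt b$. Also $f$ is bounded below on $[0,e^{-1}]$, and $f(T)\to0$ as $T\uparrow1$. Writing $\xi_+=\max(\xi,0)$, we deduce that
$$\Phi(e^\xi)-\tfrac23\xi_+^{3/2}\le\begin{cases}0,&\xi\in\mathbb R,\\-c|\xi|,&|\xi|\ge b+1.\end{cases} \tag{4.1}$$

### 4.2. Reduction to an Airy integral

We use the following classical facts; see [9, Chapter 9] and [13, §§7.3, 13.74].

- For $t>0$, $\int_{\mathbb R}e^{tx}\operatorname{Ai}(x)\,dx=e^{t^3/3}$.
- The two largest zeros of $\operatorname{Ai}$ are $-2.338\ldots$ and $-4.087\ldots$. It is negative between them and positive to their right.
- We have $|\operatorname{Ai}(x)|\le Ce^{-\frac23x_+^{3/2}}$, and $|\operatorname{Ai}(-r)|\le\pi^{-1/2}r^{-1/4}$ for $r>0$.
- For $y\ge0$, $\operatorname{Ai}(y)=(2\sqrt\pi)^{-1}e^{-\frac23y^{3/2}}\,\mathsf E\,(y^{3/2}+3Z/4)^{-1/6}$, where $Z$ has the Gamma$(5/6)$ law.

The last fact and Jensen's inequality give
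$$e^{-\frac23y^{3/2}}\le2\sqrt\pi\,(1+y)^{1/4}\operatorname{Ai}(y),\qquad y\ge0. \tag{4.2}$$

By spin reversal we may assume $J_3>0$. Put
$$a_\pm=\frac{J_2\pm J_3}{\sqrt{J_3}},\qquad\tau=\Big(\frac{4J_3}{n^2}\Big)^{1/3},\qquad t_k=\tau^{-1/2}a_-+k\tau,\qquad u_k=e^{t_k^3/3}.$$
Then $n\tau^{3/2}=a_+-a_-$. The critical curve is given by $a_\pm=A_\pm(b)$.

Completing the cube in (1.1) shows that a configuration with $k$ plus spins has probability $Ce^{\theta k}u_k$, for some $\theta$. By de Finetti's theorem, IE holds exactly when $(u_k)_{k=0}^n$ lies in the closed convex cone generated by the vectors $(T^k)_{k=0}^n$, $T>0$. By separation, this means that $\sum c_ku_k\ge0$ for every polynomial $P(T)=\sum_{k=0}^nc_kT^k$ that is nonnegative on $(0,\infty)$. When $a_->0$, the condition reads
$$\int E(x)\operatorname{Ai}(x)\,dx\ge0\quad\text{for every }E(x)=\sum_{k=0}^nc_ke^{t_kx}\ge0. \tag{4.3}$$

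For fixed $n$, increasing $J_2$ preserves IE [6, Proposition 1.12]. So it suffices to prove (a) on the critical curve, and (b) when $J_3<J_2<J_*(J_3)$.

For a given $b$, write $g(x)=\tau^{-3/2}\Phi(e^{\tau x})$. Then $g(x)=\frac23x^{3/2}$ on $[0,b/\tau]$.

### 4.3. Extendibility on the critical curve

**Proof of Theorem 1.5(a).** Let $a_\pm=A_\pm(b)$.

*Case 1: $n\le3$ or $\tau\ge1$.* A polynomial that is nonnegative on $(0,\infty)$ is a sum of terms $p^2$ and $Tq^2$ of no larger degree. So it suffices to show that the Hankel matrices $(u_{i+j+e})$, $e=0,1$, are positive semidefinite. After normalizing the diagonal to 1, their entries are
$$\exp\{-t_{i+j+e}\,\tau^2(i-j)^2\}.$$
If $n\le3$, the matrices have order at most 2 and off-diagonal entries below 1. If $\tau\ge1$, they are diagonally dominant, because $2\sum_{j\ge1}e^{-j^2}<1$.

*Case 2: $n\ge4$ and $\tau<1$.* Let $L=b/\tau$. By Lemma 4.1, $L^{3/2}=nb^{3/2}/(A_+-A_-)\ge2n$, so $L\ge4$.

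Let $E(x)=e^{t_0x}P(e^{\tau x})\not\equiv0$ be as in (4.3). The function
$$\Psi(z)=\log|P(z)|-\tau^{-3/2}\Big(\int\log|z-s|\,d\lambda(s)+\ell\Big)$$
is subharmonic off $I$. This includes the point at infinity, since $\tau^{-3/2}\lambda(I)=n$. Moreover $\Psi(e^{\tau x})=\log E(x)-g(x)$.

Fix $r>0$. Put $\chi(y)=\frac\tau2\coth\frac{\tau y}2$ and $D=\chi(L)+\chi(r)$, and let
$$v(y)=\frac D{\chi(y)+\chi(r)},\qquad0\le y\le L.$$
This is a Möbius function of $s=e^{\tau y}$. It maps $I$ onto $[0,1]$ and sends $e^{-\tau r}$ to $\infty$. Under $\omega_{e^{-\tau r}}$, it therefore has the arcsine density $\alpha(v)=1/(\pi\sqrt{v(1-v)})$. Also
$$v'(y)=D\,\frac{\sinh^2(\tau r/2)}{\sinh^2(\tau(r+y)/2)}\le\frac{Dr^2}{(r+y)^2}.$$

Subharmonicity gives $\Psi(e^{-\tau r})\le\int_0^1\Psi\,\alpha\,dv$. Since $\int\alpha\log\alpha=\log(4/\pi)$, Jensen's inequality gives $e^{\Psi(e^{-\tau r})}\le\frac4\pi\int_0^1e^\Psi dv$. Thus
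$$E(-r)\le\frac4\pi De^{g(-r)}\int_0^LE(y)\,e^{-\frac23y^{3/2}}\frac{r^2}{(r+y)^2}\,dy.$$
For $r\ge1$ we have $(1+y)^{1/4}r^2/(r+y)^2\le r^{1/4}$. Using (4.2) and the bound on $\operatorname{Ai}(-r)$, we obtain
$$E(-r)\,|\operatorname{Ai}(-r)|\le\frac8\pi De^{g(-r)}\int_0^LE\operatorname{Ai}.$$
Since $\operatorname{Ai}>0$ on $[-7/3,\infty)$, condition (4.3) will follow from
$$\frac8\pi\int_{7/3}^\infty\big(\chi(L)+\chi(r)\big)e^{g(-r)}\,dr\le1. \tag{4.4}$$

By Lemma 4.2, $g'(-r)$ is the mean of $\sqrt y$ under harmonic measure. Write $v=\sin^2\theta$, with $\theta$ uniform on $[0,\pi/2]$. Then
$$y\ge\frac1{\chi(y)}=\frac{\sin^2\theta}{\chi(L)+\chi(r)\cos^2\theta}.$$
Substituting $t=\cos\theta$ and using Jensen's inequality,
$$g'(-r)\ge\frac2\pi\int_0^1\frac{dt}{\sqrt{\chi(L)+\chi(r)t^2}}\ge\frac2\pi\Big(\chi(L)+\frac{\chi(r)}3\Big)^{-1/2}.$$

The function $\chi$ increases with $\tau$ and decreases in its argument. So $\chi(L)\le\frac12\coth2<0.52$.

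For $r\ge7/3$ we have $\chi(r)\le\frac12\coth\frac76<0.61$, and hence $g'(-r)>0.74$.

For $r\le7/3$, the bound $\chi(r)\le1/r+r/12$ gives $\chi(L)+\chi(r)/3\le3/5+1/(3r)$. Since $g(0)=0$,
$$-g(-7/3)\ge\frac2\pi\int_0^{7/3}\Big(\frac35+\frac1{3r}\Big)^{-1/2}dr=\frac{10}{9\pi}\sqrt{\frac53}\,\Big(\frac{\sqrt{546}}5-\operatorname{arsinh}\sqrt{\frac{21}5}\Big)>1.46.$$
The left side of (4.4) is therefore at most
$$\frac8\pi\cdot1.13\cdot\frac{e^{-1.46}}{0.74}<0.91.\qquad∎$$

### 4.4. Failure below the critical curve

**Proof of Theorem 1.5(b).** Let $J_3<J_2<J_*(J_3)$. Choose $b_1$ with $A_+(b_1)=a_+$. This $b_1$ is smaller than the critical parameter belonging to $J_3$. By Lemma 4.1, $A_+(b_1)-A_-(b_1)<a_+-a_-$, so $A_-(b_1)>a_-$. For $b$ slightly less than $b_1$, therefore,
$$0<a_-<A_-(b)<A_+(b)<a_+. \tag{4.5}$$
Use this $b$ to define $\lambda$, $\Phi$ and $g$, and recall that $\tau^{-3/2}$ is a constant multiple of $n$. We shall construct an $E$ that is concentrated where $\operatorname{Ai}<0$.

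Let $\lambda_n=\tau^{-3/2}\lambda$. Choose $1=s_0<s_1<\dots<s_M\le e^b$ so that each $[s_{j-1},s_j]$ has $\lambda_n$-mass 2 and $[s_M,e^b]$ has mass less than 2. Put $P_0(T)=\prod_{j=1}^{M-1}(T-s_j)^2$.

For real $T$, bound $2\log|T-s_j|$ above by the integral of $\log|T-s|\,d\lambda_n(s)$ over the adjacent interval on the side away from $T$. The unused part of $\lambda_n$ has mass at most 4 and density at most $Cn$. Hence
$$\log P_0(T)\le\int\log|T-s|\,d\lambda_n(s)+C\log n.$$
For $0<T<1$, comparison with the intervals on the near side gives
$$\log P_0(T)\ge\int\log|T-s|\,d\lambda_n(s)-C.$$
So $E_0(x)=e^{\tau^{-3/2}(\ell+A_-\tau x)}P_0(e^{\tau x})$ satisfies
$$E_0\le n^Ce^g\ \text{ on }\mathbb R,\qquad E_0\ge ce^g\ \text{ on }(-\infty,0). \tag{4.6}$$
Also $g'(x)=\tau^{-1/2}f(e^{\tau x})$ and $f(1-)=0$. Thus $g\ge-o(n^{1/3})$ on $[-4,0]$.

Let $m=\lfloor\epsilon n\rfloor$, let $\mathsf T_m$ be the Chebyshev polynomial of degree $m$, and put
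$$R(x)=\mathsf T_m\Big(1+c_0\big[\cosh(\tau/2)-\cosh(\tau(x+3))\big]\Big)^2.$$
Choose $c_0>0$ so that the argument is at least $-1$ whenever $|\tau x|\le b+1$ and $\tau\le1$. For large $n$:

- $R\le1$ if $|\tau x|\le b+1$ and $|x+3|\ge1/2$;
- $R\le e^{Cm|\tau x|}$ if $|\tau x|\ge b+1$;
- $R\ge\frac14e^{cm\tau}\ge e^{c'\epsilon n^{1/3}}$ if $|x+3|\le1/4$, since the argument is then at least $1+c\tau^2$.

The function $R$ is a Laurent polynomial in $e^{\tau x}$ with exponents in $[-2m,2m]$. By (4.5), if $\epsilon$ is small and $n$ is large, there is $\vartheta\in[0,1)$ such that
$$E(x)=e^{\vartheta\tau x}E_0(x)R(x)\ge0$$
is a linear combination of $e^{t_0x},\dots,e^{t_nx}$.

By (4.1) and (4.6), the region $|x+3|\ge1/2$ contributes at most $n^C$ to $\int E\operatorname{Ai}$, provided $\epsilon$ is small. On $|x+3|\le1/2$ the Airy function is negative, and this region contributes at most $-\exp\{c'\epsilon n^{1/3}-o(n^{1/3})\}$. So (4.3) fails for all large $n$. ∎

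## 5. Finite extensions of the antiferromagnet

The approximate extension below is a truncated version of the Fourier formula in Section 5 of [6]. We correct it as in Section 2.

**Proof of Theorem 1.6.** Put
$$J=2\log(1+c/l),\qquad\theta=\log a+nJ/2,\qquad p=\frac{e^\theta}{1+e^\theta},\qquad M=l-n.$$
The weights are $u_k=e^{\theta k-Jk^2/2}$. As $\varepsilon\to0$ we have $l\to\infty$, $Jl\to2c$, $p\to\rho$ and $M/l\to1$, uniformly over $2\le n\le\varepsilon l$.

*Existence.* Suppose that $2c\rho(1-\rho)<1$. We need $w_0,\dots,w_l\ge0$ with
$$\sum_j\binom M{j-k}w_j=u_k,\qquad0\le k\le n. \tag{5.1}$$
Let
$$G_0(z)=\frac{z^2}{2Jl}-\frac Ml\log(1-p+pe^z).$$
Then $G_0''(0)\to2\lambda:=1/(2c)-\rho(1-\rho)>0$. So Lemma 2.1 applies with $K=\{0\}$, $G=G_0/\lambda$ and $N=\lambda l$. With the $\gamma$ given by that lemma, set
$$v_j=(2\pi J)^{-1/2}\int_{-\gamma}^\gamma e^{lG_0(iy)+ijy}\,dy,\qquad w_j^0=e^{\theta j}(1-p)^Mv_j .$$
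By the binomial theorem,
$$\sum_j\binom M{j-k}w^0_j=\frac{e^{\theta k}}{\sqrt{2\pi J}}\int_{-\gamma}^\gamma e^{iky-y^2/2J}\,dy=u_k+O\big(e^{\theta k-\gamma^2/2J}\big).$$
By (2.4), $|v_j|\le C$. Since $v_j$ is a positive multiple of $w(0,-j/N)$, (2.1) and (2.2) give $\delta_1>0$ such that
$$v_j\ge l^{-1}e^{-C(j-Mp)^2/l}\qquad\text{for }|j-Mp|\le\delta_1l. \tag{5.2}$$

Replace $w_j^0$ by $0$ outside this window. We have $\binom M{j-k}w_j^0=e^{\theta k}v_j\,\mathsf P(\mathrm{Bin}(M,p)=j-k)$. By Hoeffding's inequality, the left side of (5.1) is now $u_k-\epsilon_k$ with $|\epsilon_k|\le e^{-c_1l}$. Here $c_1>0$ is independent of $\varepsilon$, once $\varepsilon$ is small.

Let $V=\{j:|j-Mp|\le\delta_2l\}$, where $\delta_2<\delta_1$. Take $\delta_2$ small and then $\varepsilon$ small. By (5.2) and Stirling's formula,
$$\binom ljw_j^0\ge e^{-c_1l/2},\qquad j\in V. \tag{5.3}$$

The functions $h_k(j)=\binom M{j-k}\big/\binom lj$ are polynomials in $j$ of degree $n$. Let $h=\sum_kd_kh_k$. Averaging $h$ over $j\sim\mathrm{Bin}(l,x)$ gives $\sum_kd_kx^k(1-x)^{n-k}$. Apply Lemma 2.2 in the variable $x/(1-x)$, and then Lagrange interpolation at $n+1$ points of $V$ with spacing $\lfloor\delta_2l/n\rfloor$. This gives
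$$\sum_k|d_k|\le C^n\max_{0\le j\le l}|h(j)|\le(C/\delta_2)^n\max_V|h|.$$
By duality, there are numbers $(\psi_j)_{j\in V}$ with
$$\sum_jh_k(j)\psi_j=\epsilon_k\ \text{ for all }k,\qquad\sum_j|\psi_j|\le(C/\delta_2)^ne^{-c_1l}.$$
Put $\psi_j=0$ off $V$. Then $w_j=w_j^0+\psi_j\big/\binom lj$ satisfies (5.1). By (5.3), it is nonnegative when $\varepsilon$ is small.

*Nonexistence.* Suppose that $2c\rho(1-\rho)>1$. Let $p_i$ be the probability of a specified pattern with $i$ ones on two sites. Let $Y$ have weights $\binom{n-2}ku_k$. Then $p_i$ is proportional to $e^{\theta i-Ji^2/2}\,\mathsf Ee^{-JiY}$. Hence
$$\log\frac{p_0p_2}{p_1^2}=-J+J^2s^2,$$
where $s^2$ is the variance of $Y$ under some exponential tilt.

Under any tilt, the logarithms of the weights of $Y$ have second differences at most $-1/n$. So on each side of the mode, the distance to the mode is stochastically dominated by the law proportional to $e^{-j(j-1)/2n}$, $j\ge0$. Thus $s^2\le Cn$, and $J^2s^2=O(\varepsilon/l)$.

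The covariance of two spins is therefore
$$p_0p_2-p_1^2=-\frac{2c\rho^2(1-\rho)^2+o(1)}l.$$
In an $l$-extension, the sum of the spins would have variance
$$l\big[\rho(1-\rho)\big(1-2c\rho(1-\rho)\big)+o(1)\big],$$
which is negative for small $\varepsilon$. ∎
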